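\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
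\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Toric flat families without a grading]{Toric flat families without a grading, and the fan of strong Khovanskii bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all affine, torus equivariant flat families of finite type over a toric variety by concave quasivaluations. This removes the positive grading from the classification of Kaveh and Manon, and puts no condition on the fibers. We also prove their conjecture that the diagrams of toric vector bundles with a given strong Khovanskii basis form a union of faces of a fan, and we show that the same statement for the Mori dream space property is false.
\end{abstract}

\maketitle
\tableofcontents

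\section{Introduction}

We combine Gr\"obner theory with the local criterion of flatness to classify affine equivariant flat families of finite type over a toric variety. This extends the main theorem of Kaveh and Manon \cite{KM}, which is confined to positively graded families. We then study total section rings and settle a conjecture of \cite{KM} on Cox rings of projectivized toric vector bundles.

A positive grading cuts the coordinate ring of a family into vector bundles of finite rank. Deformations to the normal cone, toric principal bundles and the multiplication maps of tropical compactifications usually have no such grading. Without it, fibers can be empty, the coordinate ring need not be locally free, and subduction need not terminate. Our results are the following.
\begin{itemize}
\item Toric flat families of finite type correspond to concave quasivaluations (Theorem \ref{thm-family}), and flatness can be read off from initial ideals (Theorem \ref{thm-flat}).
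\item Linear adapted bases exist exactly when the quasivaluation has piecewise linear values, in particular when the fibers are integral (Theorem \ref{thm-basis}).
\item Conjecture 1.6 of \cite{KM} holds, for all graded families (Theorem \ref{thm-strong}). It becomes false if the Khovanskii basis is not fixed (Theorem \ref{thm-nonpoly}).
\end{itemize}

\subsection{Classification without a grading}

Let $\kk$ be an algebraically closed field, $N$ and $M$ dual lattices, and $\Sigma$ a finite fan in $N_\Q$. Let $Y(\Sigma)$ be its toric variety, with torus $T_N$. We write $\hat\cO_\Sigma$ for the set of positively homogeneous functions $|\Sigma|\to\Q\cup\{\infty\}$, and $\cO_\Sigma$ for the set of integral piecewise linear functions $|\Sigma|\to\Q$.

\begin{definition}
Let $A$ be any finitely generated $\kk$-algebra. A \emph{toric flat family} with general fiber $\Spec A$ is a flat, affine, $T_N$-equivariant morphism $\mathcal X\to Y(\Sigma)$, together with an identification of the fiber over $1\in T_N$ with $\Spec A$. Isomorphisms must respect this identification.
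\end{definition}

We first recall what is known. Klyachko \cite{Kl} described toric vector bundles by filtrations, and Perling \cite{Pe} described equivariant sheaves by their weight spaces. Kaveh and Manon \cite[Theorem 1.2]{KM} classify \emph{positively graded} families of finite type with integral fibers. These correspond to valuations $A\setminus\{0\}\to\cO_\Sigma$ which have a finite Khovanskii basis and, on each cone, a linear adapted basis of monomials. They treat graded families with other fibers by quasivaluations \cite[Section 4]{KM}. Bossinger, Mohammadi and N\'ajera Ch\'avez \cite{BMN} construct a flat family from each maximal Gr\"obner cone of a homogeneous ideal. Over affine space, flatness of an ungraded multi-Rees algebra can be tested by Koszul homology; see Chen \cite[Section 2]{Ch}.

Choose generators $b_1,\dots,b_d$ of $A$, with presentation $\pi:\kk[\bx]\to A$ and kernel $I$. Each $w\in\Q^d$ defines an initial ideal $\In_w(I)$ and a weight quasivaluation $\vv_w:A\to\Q\cup\{\infty\}$ (Section \ref{sec-background}). We view a tuple $\Lambda=(\lambda_1,\dots,\lambda_d)\in M^d$ as a linear map $N_\Q\to\Q^d$. For a map $\vv:A\to\hat\cO_\Sigma$ we put $\vv_\rho(f)=\vv(f)(\rho)$. We say that $\vv$ is \emph{linearly presented} on a cone $\sigma$ if the generators and $\Lambda$ can be chosen so that $\vv_\rho=\vv_{\Lambda(\rho)}$ for all $\rho\in\sigma$. The $b_i$ are then a Khovanskii basis on $\sigma$.

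\begin{theorem}[Toric flat families as concave quasivaluations]\label{thm-family}
Let $A$ be any finitely generated $\kk$-algebra. Isomorphism classes of toric flat families of finite type over $Y(\Sigma)$ with general fiber $\Spec A$ are in bijection with the quasivaluations $\vv:A\to\hat\cO_\Sigma$ such that, on each $\sigma\in\Sigma$,
\begin{enumerate}
\item $\vv$ is linearly presented, and
\item $\vv(f)$ is concave for every $f\in A$.
\end{enumerate}
The fibers over the orbit of $\sigma$ are isomorphic to $\Spec\gr_\rho(A)$, for any $\rho$ in the relative interior of $\sigma$. All fibers are integral if and only if $A$ is a domain and $\vv$ is a valuation $A\setminus\{0\}\to\cO_\Sigma$.
\end{theorem}

The main ingredient is a flatness criterion. It takes the place of the apartment condition in \cite[Corollary 1.3]{KM}. Let $S_\sigma\subset\kk[M]$ be the coordinate ring of $Y(\sigma)$, and put
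\[R_\Lambda=S_\sigma[b_1t^{\lambda_1},\dots,b_dt^{\lambda_d}]\subset A[M].\]

\begin{theorem}[Flatness from initial ideals]\label{thm-flat}
For any ideal $I$ and any $\Lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R_\Lambda$ is flat over $S_\sigma$.
\item[(b)] For every $f\in A$, the function $\rho\mapsto\vv_{\Lambda(\rho)}(f)$ is concave on $\sigma$.
\item[(c)] The ideal $\In_{\Lambda(\rho)}(I)$ is constant on the relative interior of each face of $\sigma$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) and the description of the fibers of a flat family are already in \cite[Propositions 3.27 and 3.28 and their proofs]{KM}. The main new step is (b)$\Rightarrow$(a).

A basis $\BB$ of $A$ is a \emph{linear adapted basis} on $\sigma$ if each $\vv(b)$, $b\in\BB$, agrees on $\sigma$ with an element of $M$, and $\vv(\sum c_bb)=\min\{\vv(b)\mid c_b\ne0\}$ on $\sigma$.

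\begin{theorem}[Linear adapted bases]\label{thm-basis}
For $\vv$ as in Theorem \ref{thm-family}, there is a linear adapted basis on every cone if and only if $\vv(f)\in\cO_\Sigma$ for all $f\neq0$. This holds whenever the fibers are integral.
\end{theorem}

In the graded case we recover \cite[Theorem 1.2]{KM} (Remark \ref{rem-graded}). Two features of that case do not survive, even for integral fibers. Condition (1) cannot be weakened to the existence of a finite Khovanskii basis (Example \ref{ex-arc}). Also, there may be no adapted basis of standard monomials, whatever the generators and term order (Example \ref{ex-elliptic}). We do not decide whether a family with integral fibers always has adapted bases made of some other set of monomials.

\subsection{Strong Khovanskii bases and the fan conjecture}

Now let $I$ be homogeneous for a positive grading. Let $D$ be a matrix with rows $w_1,\dots,w_n\in\Q^d$. For $r\in\Q^n$ put
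\[F_r(D)=\{f\in A\mid \vv_{w_i}(f)\ge r_i\text{ for all }i\}.\]
For integral $D$, put $\cR(D)=\bigoplus_{r\in\Z^n}F_r(D)t^r$. We call $D$ \emph{strong} if each $F_r(D)$ is spanned by the monomials $b^\alpha$ with $D\alpha\ge r$.

Suppose $\Sigma$ is smooth, with ray generators $\rho_i$. Take a graded family with integral fibers and homogeneous Khovanskii basis $\cB=\{b_j\}$. Its \emph{diagram} is $D=(\vv_{\rho_i}(b_j))$, and $\cR(D)$ is its total section ring. By \cite[Proposition 5.4]{KM}, $D$ is strong exactly when $\cB$ is a \emph{strong Khovanskii basis}, meaning that it lifts to generators of $\cR(D)$ over the Cox ring of the base. For a toric vector bundle $\cE$ with general fiber $E$, we have $A=\Sym(E)$, and $\cR(D)$ is the Cox ring $\cR(\cE)$ of $\mathbb P\cE$.

Hering, Musta\c{t}\u{a} and Payne \cite{HMP} asked when $\cR(\cE)$ is finitely generated; see \cite{GHPS,No,GM} for examples and non-examples. Kaveh and Manon characterize strong Khovanskii bases by the primality of $n$ ideals which depend on $D$ \cite[Theorem 1.5]{KM}. Let $\Delta=\Delta(\Sigma,\Trop_\star(I))$ be their polyhedral set of diagrams of bundles with Khovanskii basis $\cB$. They conjecture that the strong diagrams form a union of faces of a fan supported on $\Delta$ \cite[Conjecture 1.6]{KM}. They show that each strong diagram lies in some polyhedral cone of strong diagrams, and they prove a version of the conjecture for complete intersection bundles \cite[Propositions 6.16 and 6.17]{KM}.

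\begin{theorem}[The fan conjecture]\label{thm-strong}
Let $I$ be homogeneous for a positive grading. Let $D$ be strong, and let $C_i$ be the relatively open Gr\"obner cone of $I$ containing its $i$-th row.
\begin{enumerate}
\item Every matrix whose rows lie in $\overline{C_1}\cup\dots\cup\overline{C_n}$ is strong. In particular, the strong matrices with $n$ rows form a subfan of $\GF(I)^n$, and \cite[Conjecture 1.6]{KM} holds.
\item The rings $\cR(D')$, for integral $D'\in C_1\times\dots\times C_n$, all have the same Betti numbers, graded by the degree in $A$.
\end{enumerate}
\end{theorem}

For bundles, part (1) has a consequence which involves no presentation.

\begin{corollary}\label{cor-bundle}
Let $\cE,\cE'$ be toric vector bundles with general fiber $E$ on two smooth complete toric varieties, and let $e\geq1$. Suppose that each Klyachko flag of $\Sym^e\cE'$ is a subflag of some Klyachko flag of $\Sym^e\cE$. If $\cR(\cE)$ is generated in $\Sym$-degree at most $e$, then so is $\cR(\cE')$. In particular, generation in degree at most one depends only on the Klyachko flags, and not on the integers at which they jump.
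\end{corollary}

With no bound on the degree, no finite fan suffices.

\begin{theorem}\label{thm-nonpoly}
Let $\operatorname{char}\kk=0$. There are a smooth complete fan $\Sigma$ of dimension $2$ and a linear ideal $L$, defining bundles of rank $3$, with the following property. For no finite fan supported on $\Delta(\Sigma,\Trop(L))$ does the finite generation of $\cR(D)$ depend only on the smallest face containing the integral diagram $D$.
\end{theorem}

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\sigma^\circ$, the relative interior of $\sigma$. All points of cones are rational.
\item $m\le_\sigma m'$ means that $\pair{\rho,m}\le\pair{\rho,m'}$ for all $\rho\in\sigma$. This is a partial order on $M_\sigma=M/(\sigma^\perp\cap M)$.
\item $S_\sigma$, the span of the $t^u$ with $u\le_\sigma0$. This is the sign convention of \cite{KM}.
\item $\fp_\tau\subset S_\sigma$, the ideal of the orbit closure of a face $\tau$. It is spanned by the $t^u\in S_\sigma$ with $u\notin\tau^\perp$. We put $\mm=\fp_\sigma$.
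\item $\gr_\rho(A)$, the associated graded algebra of $\vv_\rho$.
\item $\GF(J)$, the Gr\"obner fan of a homogeneous ideal $J$.
\end{itemize}

\section{Background on weight quasivaluations}\label{sec-background}

A \emph{quasivaluation} on $A$ satisfies $\vv(0)=\infty$, $\vv(1)\ge0$, $\vv(cf)=\vv(f)$ for $c\in\kk^*$, and
\[\vv(f+g)\ge\min(\vv(f),\vv(g)),\qquad \vv(fg)\ge\vv(f)+\vv(g).\]
It is a \emph{valuation} if the last inequality is always an equality. We allow $\vv(1)$ to take the value $\infty$, which corresponds to an empty fiber. A homogeneous function $\psi:\sigma\to\Q\cup\{\infty\}$ is \emph{concave} if $\psi(\rho+\rho')\ge\psi(\rho)+\psi(\rho')$.

Let $w\in\Q^d$. The \emph{$w$-order} of a polynomial $p$ is the least weight $\pair{w,\alpha}$ of its monomials, and $\In_w(p)$ is the sum of the terms of that weight. For a subspace $V$, we let $\In_w(V)$ be the span of the initial forms of its elements. If $V$ has finite dimension, then $\dim\In_w(V)=\dim V$.

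The \emph{weight quasivaluation} $\vv_w(f)$ is the supremum of the $w$-orders of the polynomials in $\pi^{-1}(f)$. It is attained when finite. If all terms of $h$ have weight $r$, then by definition
\begin{equation}\label{eq-initial}
h\in\In_w(I)\iff\vv_w(\pi(h))>r.
\end{equation}
So the associated graded algebra $\bigoplus_r\{\vv_w\ge r\}/\{\vv_w>r\}$ is $\kk[\bx]/\In_w(I)$; compare \cite[Lemma 3.4]{KM2}.

We use three standard facts about an ideal $J$ which is homogeneous for a positive grading \cite[Chapters 1 and 2]{St}.
\begin{enumerate}
\item[(G1)] The sets on which $\In_w(J)$ is constant are the relatively open cones of a finite complete rational fan $\GF(J)$.
\item[(G2)] If $w'$ lies in the closure of the cone of $w$, then $\In_w(\In_{w'}(J))=\In_w(J)$.
\item[(G3)] Each maximal cone comes from a term order. Passing to the normal form for this order does not lower the $w$-order, for any $w$ in the closed cone.
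\end{enumerate}

\begin{lemma}\label{lem-common}
For any ideal $I$ there is a finite complete rational fan $\mathcal G$ in $\Q^d$ with the following property. Let $w_1,\dots,w_s$ lie in one cone of $\mathcal G$, and let $\vv_{w_i}(f)\ge r_i$ with $r_i\in\Q$. Then some $p\in\pi^{-1}(f)$ has $w_i$-order at least $r_i$ for all $i$. In particular, $w\mapsto\vv_w(f)$ is concave on each cone of $\mathcal G$.
\end{lemma}

\begin{proof}
Let $I^h\subset\kk[x_0,\bx]$ be the homogenization of $I$. Let $\mathcal G$ be the restriction of $\GF(I^h)$ to the weights which vanish on $x_0$. Choose $p_i\in\pi^{-1}(f)$ of $w_i$-order at least $r_i$, and homogenize all the $p_i$ to a common degree. The results are congruent modulo $I^h$, so they have the same normal form. Apply (G3) and set $x_0=1$.
\end{proof}

\section{Rees algebras and flatness}\label{sec-flat}

Fix $\sigma$, generators $b_i$ and $\Lambda$. Write $S=S_\sigma$, $R=R_\Lambda$, $\vv_\rho=\vv_{\Lambda(\rho)}$ and $\deg\bx^\alpha=\sum\alpha_i\lambda_i$. Then $R=\bigoplus_{m\in M}F_mt^m$, where $F_m$ is spanned by the $b^\alpha$ with $\deg\bx^\alpha\ge_\sigma m$. For $\rho\in\sigma$ we have
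\begin{equation}\label{eq-G}
\{f\mid\vv_\rho(f)\ge r\}=\sum_{\pair{\rho,m}\ge r}F_m .
\end{equation}
So $\vv$ depends only on $R$. It is the quasivaluation attached to $R$ in \cite[Section 3]{KM}. The localization of $R$ to the chart of a face $\tau$ is the algebra defined by the same $\Lambda$ on $\tau$.

The space $F_m$ depends only on the class of $m$ in $M_\sigma$. Let $F_{>m}$ be the sum of the $F_{m'}$ with $m'>m$ in $M_\sigma$. Then $\mm R=\bigoplus F_{>m}t^m$. The fiber over the distinguished point of the closed orbit has coordinate ring
\[\overline R=\bigoplus_{m\in M_\sigma}F_m/F_{>m},\]
and $R/\mm R\cong\overline R\otimes\kk[\sigma^\perp\cap M]$.

Given $\rho\in\sigma^\circ\cap N$, let $\fa_e\subset S$ be the ideal spanned by the $t^u$ with $\pair{\rho,u}\le-e$. Then $\fa_1=\mm$ and $\mm^e\subset\fa_e$. Since $S$ is finitely generated, every power of $\mm$ contains some $\fa_e$.

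\subsection{Concavity and initial ideals}

\begin{proposition}[{compare \cite[Proposition 3.28]{KM}}]\label{prop-easy}
If $R$ is flat over $S$, then every $\vv(f)$ is concave, and $F_m=\{f\mid\vv(f)\ge m\text{ on }\sigma\}$.
\end{proposition}

\begin{proof}
For an upward closed set $U\subset M$, put $F(U)=\sum_{m\in U}F_m$. This is the degree zero part of $J_UR$, where $J_U\subset\kk[M]$ is the $S$-module spanned by the $t^{-m}$, $m\in U$. Flat base change commutes with finite intersections, so $F(U)\cap F(U')=F(U\cap U')$.

Apply this to the sets $\{\pair{\rho,\cdot}\ge r\}$ and $\{\pair{\rho',\cdot}\ge r'\}$. By \eqref{eq-G} we get concavity. Applying it to the sets $\{\pair{\rho_i,\cdot}\ge\pair{\rho_i,m}\}$, for the ray generators $\rho_i$ of $\sigma$, gives the formula for $F_m$.
\end{proof}

Suppose for the moment that $J=\In_{\Lambda(\rho)}(I)$ is the same for all $\rho\in\sigma^\circ$. Let $\BB$ be a set of monomials giving a basis of $\kk[\bx]/J$. We identify these monomials with their images in $A$. By \eqref{eq-initial},
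\begin{equation}\label{eq-min}
\vv_\rho\Big(\sum_{b\in\BB}c_bb\Big)=\min\{\pair{\rho,\deg b}\mid c_b\ne0\}\qquad(\rho\in\sigma^\circ).
\end{equation}
The set $\BB$ need not span $A$, but one step of subduction is always possible.

\begin{lemma}\label{lem-step}
In this situation, let $\rho\in\sigma^\circ$ and $\vv_\rho(f)=r<\infty$. There is a nonzero combination $g$ of elements $b\in\BB$ with $\pair{\rho,\deg b}=r$ such that $\vv_\rho(f-g)>r$. Near $\rho$ we have $\vv(f)=\vv(g)$. In particular, $\vv(f)$ is finite and concave near $\rho$.
\end{lemma}

\begin{proof}
The element $g$ exists because $\BB$ gives a basis of $\gr_\rho(A)$. Represent $f-g$ by finitely many monomials of weight greater than $r$ at $\rho$. Near $\rho$, their weights remain greater than $\vv(g)$, which is given by \eqref{eq-min}.
\end{proof}

\begin{proposition}\label{prop-bc}
Conditions \textup{(b)} and \textup{(c)} of Theorem \ref{thm-flat} are equivalent.
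\end{proposition}

\begin{proof}
Assume (b). It passes to faces, so it suffices to prove constancy on $\sigma^\circ$. Let $h$ be $M_\sigma$-homogeneous of degree $m$. The function $\vv(\pi(h))-m$ is concave and nonnegative on $\sigma$. If it is positive at one point, it is therefore positive on all of $\sigma^\circ$. By \eqref{eq-initial}, the condition $h\in\In_{\Lambda(\rho)}(I)$ is independent of $\rho\in\sigma^\circ$.

It remains to show that $\In_{\Lambda(\rho)}(I)$ is $M_\sigma$-homogeneous for $\rho\in\sigma^\circ$. Take an element of this ideal whose terms all have weight $r$ at $\rho$. Write it as $h_1+\dots+h_k$, with $h_i$ of distinct degrees $m_i\in M_\sigma$. After renumbering, there is $\eta$ in the span of $\sigma$ with $\pair{\eta,m_1}<\pair{\eta,m_i}$ for $i>1$. We have
\[\pi(h_1)=\pi(q-h_2-\dots-h_k),\]
where $q$ has order greater than $r$ at $\rho$. So $\vv(\pi(h_1))-m_1$ is positive at $\rho+\epsilon\eta$ for small $\epsilon>0$. By the first paragraph, $h_1\in\In_{\Lambda(\rho)}(I)$. Induction on $k$ proves (c).

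Assume (c), and let $\phi$ be the restriction of $\vv(f)$ to a segment in $\sigma$. The open segment lies in the relative interior of a single face. By Lemma \ref{lem-step} for that face, $\phi$ is finite and concave near every interior point at which it is finite. By Lemma \ref{lem-common}, the segment is a finite union of closed intervals with rational endpoints on which $\phi$ is concave.

If $\phi=\infty$ on the open segment, it is concave. Otherwise $\phi$ is finite at an interior point of one interval. By concavity it is finite on that whole interval, and hence at interior points of the adjacent intervals. Continuing, $\phi$ is finite everywhere. It is concave on each interval and near each break point, so it is concave.
\end{proof}

The next statement is the heart of the classification. We prove it in Section \ref{sec-proofs}.

\begin{proposition}\label{prop-hard}
Suppose that every $\vv(f)$ is concave on $\sigma$. Then $R$ is flat over $S$ at every prime containing $\mm R$. Moreover, the natural map of algebras $\overline R\to\gr_\rho(A)$ is an isomorphism for $\rho\in\sigma^\circ$.
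\end{proposition}

\subsection{The classification: proofs of Theorems \ref{thm-flat} and \ref{thm-family}}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
By Propositions \ref{prop-easy} and \ref{prop-bc}, only (b)$\Rightarrow$(a) remains. Every point of $\Spec R$ lies over the orbit of some face $\tau$, which is the closed orbit of $Y(\tau)$. Apply Proposition \ref{prop-hard} to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-family}]
Over the open orbit, a family is canonically $\Spec A[M]$. By flatness, its coordinate ring $R_\sigma$ over $Y(\sigma)$ is an $M$-graded $S_\sigma$-subalgebra of $A[M]$. Two families are isomorphic exactly when these subalgebras agree.

If the family is of finite type, a choice of homogeneous generators gives $R_\sigma=R_\Lambda$. The quasivaluations \eqref{eq-G} agree on common faces, so they define a map $\vv$ satisfying (1). By Proposition \ref{prop-easy}, $\vv$ satisfies (2) and determines every $R_\sigma$.

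Conversely, let $\vv$ satisfy (1) and (2). A linear presentation on $\sigma$ gives an algebra $R_\sigma$ of finite type, which is flat by Theorem \ref{thm-flat}. By Proposition \ref{prop-easy} it does not depend on the presentation. A presentation on $\sigma$ is also one on each face $\tau$. So $R_\sigma$ localizes to $R_\tau$, and these algebras glue to a family.

The fibers are described by Proposition \ref{prop-hard}. They are integral exactly when every $\gr_\rho(A)$ is a domain. If $\vv_\rho$ is finite on $A\setminus\{0\}$, then $\gr_\rho(A)$ is a domain exactly when $A$ is a domain and $\vv_\rho$ is a valuation. The last assertion now follows from Theorem \ref{thm-basis}, whose proof below does not use it.
\end{proof}

\section{Linear adapted bases: proof of Theorem \ref{thm-basis}}\label{sec-basis}

We keep the notation of Section \ref{sec-flat} and assume that $R$ is flat. Condition (iii) below is an equivariant form of the purity condition of Raynaud and Gruson \cite{RG}. The construction of the basis is modeled on Kaplansky's proof that projective modules over local rings are free \cite{Ka}.

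For a face $\tau$, the ring $R/\fp_\tau R$ is flat over the domain $S/\fp_\tau$. It therefore embeds in its localization to the orbit of $\tau$:
\begin{equation}\label{eq-embed}
R/\fp_\tau R\hookrightarrow\gr_\eta(A)\otimes\kk[\tau^\perp\cap M]\qquad(\eta\in\tau^\circ).
\end{equation}

\begin{proposition}\label{prop-pure}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\vv(f)$ is finite and piecewise linear on $\sigma$ for all $f\ne0$.
\item[(ii)] There is a linear adapted basis on $\sigma$.
\item[(iii)] For each face $\tau$, the module $R/\fp_\tau R$ is $\mm$-adically separated.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\rho\in\sigma^\circ\cap N$. Clearly (ii) implies (i).

Suppose (iii) fails. Then some homogeneous $ft^m\notin\fp_\tau R$ lies in $(\fp_\tau+\fa_e)R$ for all $e$. Take $\eta\in\tau^\circ$. By \eqref{eq-embed}, $\vv(f)-m$ vanishes at $\eta$. For each $e$, the element $f$ lies in a finite sum of spaces $F_{m'}$ with $m'\ge_\sigma m$, where either $\pair{\eta,m'-m}>0$ or $\pair{\rho,m'-m}\ge e$. Hence
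\[(\vv(f)-m)(\eta+\epsilon\rho)\ge e\epsilon\]
for all sufficiently small $\epsilon>0$. Since $e$ is arbitrary, (i) fails.

Now assume (iii). We prove (ii) in three steps.

\emph{Step 1: $R/\fa R$ is $\mm$-adically separated for every monomial ideal $\fa\subset S$.} By Krull's intersection theorem, a finite $R$-module is separated exactly when every element of $1+\mm R$ acts injectively on it. This property is preserved by extensions. The module $S/\fa$ has a finite filtration with quotients of the form $S/\fp_\tau$. Tensor this filtration with the flat module $R$.

\emph{Step 2: expansions.} Consider sets of elements $b\in F_{\deg b}$ with assigned degrees $\deg b\in M_\sigma$. Call such a set \emph{independent} if its classes in $\overline R$ are linearly independent, and \emph{full} if they form a basis. Every independent set extends to a full one.

Fix a full set. Since $\overline R=\gr_\rho(A)$, each $f\in A$ has a unique expansion $\sum c_bb$, possibly infinite, which converges to $f$ for $\vv_\rho$. If $f\in F_m$, we can compute it by repeatedly reducing modulo the spaces $F_{>m'}$. This shows that only degrees $\ge m$ occur, and that
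\[\Big(f-\sum_{\pair{\rho,\deg b-m}<e}c_bb\Big)t^m\in\fa_eR\qquad\text{for all }e.\]
Let $\fa$ be the ideal generated by the monomials $t^{m-\deg b}$ with $c_b\neq0$. As $S$ is Noetherian, the degrees occurring in the expansion have finitely many minimal elements $m_1,\dots,m_l\in M_\sigma$, and these give generators of $\fa$. We have $ft^m\in(\fa+\fa_e)R$ for all $e$, so $ft^m\in\fa R$ by Step 1. Thus
\begin{equation}\label{eq-split}
f=f_1+\dots+f_l,\qquad f_i\in F_{m_i}.
\end{equation}
The $m_i$ are pairwise incomparable. So in any such decomposition, the expansions of $f_i$ and $f$ have the same terms of degree $m_i$.

\emph{Step 3: the basis.} Let $\BB_0$ be a finite independent set and let $f\in A$. Extend $\BB_0$ to a full set. Let $p:A\to A$ subtract from each element the terms of its expansion which involve $\BB_0$. Then $p$ is a linear projection preserving every $F_m$.

Apply \eqref{eq-split} to $p(f)$, and replace each $f_i$ by $p(f_i)$. The classes of the $f_i$ are nonzero, have distinct degrees, and do not involve $\BB_0$. So $\BB_0\cup\{f_1,\dots,f_l\}$ is independent, and its span contains $f$.

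Since $A$ has countable dimension, repeating this gives an independent set $\BB$ spanning $A$. A full set is linearly independent in $A$, so $\BB$ is full. All expansions in $\BB$ are finite, so $F_m$ is spanned by the $b\in\BB$ with $\deg b\ge m$. By \eqref{eq-G}, $\BB$ is a linear adapted basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-basis}]
The equivalence is Proposition \ref{prop-pure}. Suppose the fibers are integral. By \eqref{eq-embed}, $R/\fp_\tau R$ is a Noetherian domain. The ideal generated by $\mm$ in it is proper, because the fibers are nonempty. Krull's intersection theorem gives (iii).
\end{proof}

\begin{remark}\label{rem-graded}
For a positively graded family with integral fibers, take the $b_i$ homogeneous. The monomials $\BB$ of \eqref{eq-min} then span $A$, by counting dimensions in each degree. They form a full set, and so a linear adapted basis.

Conversely, suppose a valuation has a linear adapted basis of monomials in a finite set. Then it is concave. Each generator dividing one of these monomials has linear value, since concave functions with linear sum are linear. These generators give a linear presentation. This recovers \cite[Theorem 1.2]{KM}.
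\end{remark}

\section{Strong Khovanskii bases and Gr\"obner cones}\label{sec-strong}

In this section $I$ is homogeneous for a positive grading, and a subscript $e$ denotes the part of degree $e$. As in \cite[Section 5]{KM}, we add one row at a time. We replace the primality test used there by a comparison of dimensions, in which the new row appears only through its initial ideal.

\subsection{A dimension criterion}

Let $P\subset\kk[\bx]$ be spanned by monomials and let $J$ be a homogeneous ideal. Then $\In_w(J\cap P)\subset\In_w(J)\cap P$. Hence
\begin{equation}\label{eq-semi}
\dim(J\cap P)_e\le\dim(\In_w(J)\cap P)_e ,
\end{equation}
with equality for all $e$ exactly when the inclusion is an equality.

\begin{lemma}\label{lem-rank}
Equality holds in \eqref{eq-semi} for $J=I$ and all $e$ if and only if every $f\in\pi(P)$ has a representative in $P$ of $w$-order $\vv_w(f)$.
\end{lemma}

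\begin{proof}
Assume such representatives exist. Let $h\in\In_w(I)\cap P$ have all its terms of weight $s$. By \eqref{eq-initial}, $\pi(h)=\pi(q)$ for some $q\in P$ of order greater than $s$. Then $h=\In_w(h-q)\in\In_w(I\cap P)$.

Conversely, assume equality. The value $\vv_w(f)$ is the minimum of the values of the homogeneous parts of $f$. So we may take $f$ nonzero and homogeneous of degree $e$. Choose a representative $p\in P_e$ of largest order. If this order is less than $\vv_w(f)$, then $\In_w(p)\in\In_w(I)\cap P$. So $\In_w(p)=\In_w(g)$ for some $g\in(I\cap P)_e$. Then $p-g$ has larger order, a contradiction.
\end{proof}

\begin{proposition}\label{prop-row}
Let $D$ be obtained by appending a row $w$ to a matrix $D_0$. Let $P_r$ be the span of the $\bx^\alpha$ with $D_0\alpha\ge r$. Then $D$ is strong if and only if $D_0$ is strong and
\begin{equation}\label{eq-dim}
\dim(I\cap P_r)_e=\dim(\In_w(I)\cap P_r)_e\qquad\text{for all }r\text{ and }e.
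\end{equation}
\end{proposition}

\begin{proof}
We have $F_r(D_0)=\bigcup_sF_{(r,s)}(D)$, so $D_0$ is strong if $D$ is. Suppose $D_0$ is strong. Then $F_{(r,s)}(D)=\{f\in\pi(P_r)\mid\vv_w(f)\ge s\}$. So $D$ is strong exactly when every such $f$ has a representative in $P_r$ of $w$-order at least $s$. Apply Lemma \ref{lem-rank}.
\end{proof}

\subsection{The fan conjecture: proof of Theorem \ref{thm-strong}}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
(1) Let $w$ be the last row of $D$ and let $w'\in\overline{C_n}$. Apply \eqref{eq-semi} first to $(I,w')$ and then to $(\In_{w'}(I),w)$. By (G2),
\[\dim(I\cap P_r)_e\le\dim(\In_{w'}(I)\cap P_r)_e\le\dim(\In_w(I)\cap P_r)_e.\]
The outer terms are equal by \eqref{eq-dim}. By Proposition \ref{prop-row}, $D$ stays strong when $w$ is replaced by $w'$. It also stays strong when rows are permuted, repeated or deleted. These operations produce every matrix with rows in $\bigcup\overline{C_i}$.

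Thus the strong matrices with $n$ rows are a union of closed cones of $\GF(I)^n$. The set $\Delta$ is the support of a fan \cite[Proposition 6.12]{KM}. The common refinement of that fan with $\GF(I)^n$ has the property required by the conjecture.

(2) For a strong integral $D$, the ring $\cR(D)$ is the quotient of $\kk[X_1,\dots,X_n,Y_1,\dots,Y_d]$ given by $X_i\mapsto t_i^{-1}$ and $Y_j\mapsto b_jt^{D_j}$, where $D_j$ is the $j$-th column. Betti numbers are taken over this polynomial ring. Its part of degree $r\in\Z^n$ has the basis $X^{D\alpha-r}Y^\alpha$, for $D\alpha\ge r$. If we identify this monomial with $\bx^\alpha$, the kernel in degree $r$ consists of the elements of $I$.

Setting $X_n=0$ in degree $(r,s)\in\Z^{n-1}\times\Z$ keeps the terms of $w$-weight $s$. So the ideal of $\cR(D)/(X_n)$ in $\kk[X_1,\dots,X_{n-1},Y]$ is, in degree $r\in\Z^{n-1}$,
\[\In_w(I\cap P_r)=\In_w(I)\cap P_r .\]
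This does not depend on $w\in C_n$. Since $X_n$ is a nonzerodivisor, the Betti numbers of $\cR(D)$ equal those of $\cR(D)/(X_n)$ over the smaller polynomial ring. Now change the rows one at a time, using (1).
\end{proof}

\section{Applications to projectivized toric vector bundles}

\subsection{Bounded degree: proof of Corollary \ref{cor-bundle}}

The Klyachko filtration of a ray defines a valuation on $\Sym(E)$, which is monomial in any basis of $E$ adapted to the filtration.

\begin{proof}[Proof of Corollary \ref{cor-bundle}]
In each degree, the filtrations of $\cE$ have only finitely many intersections. Let $\cB$ consist of bases of these intersections in degrees $1,\dots,e$, together with an adapted basis of $E$ for each ray. By hypothesis, the diagram of $\cE$ with respect to $\cB$ is strong.

Let $v'$ be the valuation of a ray of $\cE'$. Let $v$ be that of a ray of $\cE$ whose flag on $\Sym^eE$ contains the flag of $v'$. Then
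\begin{equation}\label{eq-order}
v(f)\le v(g)\ \Longrightarrow\ v'(f)\le v'(g)
\end{equation}
on $\Sym^eE$. Multiplying by a power of a linear form gives the same implication in each lower degree. In particular, a basis $y\subset\cB$ of $E$ adapted to $v$ is adapted to $v'$.

Consider any valuation which is monomial in $y$. It is the weight quasivaluation of its vector of values on $\cB$. The initial ideal of this vector is generated by the $x_j-\In(b_j(y))$, for $b_j\notin y$, by a comparison of Hilbert functions.

Let $w,w'$ be the vectors of $v,v'$, and let $s\geq0$. Give the variables $y$ the weights $v(y)+sv'(y)$. By \eqref{eq-order}, the resulting monomial valuation has vector $w+sw'$, and it selects the same initial form of each $b_j$ as $v$ does. So $w+sw'$ lies in the relatively open Gr\"obner cone of $w$. Hence $w'$ lies in its closure. By Theorem \ref{thm-strong}, the diagram of $\cE'$ with respect to $\cB$ is strong.
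\end{proof}

\subsection{Unbounded degree: proof of Theorem \ref{thm-nonpoly}}

In the spirit of \cite{GHPS}, we compare Cox rings of bundles with Cox rings of blow-ups. We use two published results.
\begin{enumerate}
\item[(A)] In characteristic zero, the blow-up of $\mathbb P(25,29,72)$ at the identity of its torus has a Cox ring which is not finitely generated. This is due to Goto, Nishida and Watanabe \cite{GNW}; see \cite{Cu} and \cite[Section 4]{CT} for the geometric formulation.
\item[(B)] A smooth projective rational surface with big anticanonical class has a finitely generated Cox ring \cite{TVV}.
\end{enumerate}
Recall also that a birational morphism of normal projective varieties induces a surjection of Cox rings by pushforward.

\begin{proof}[Proof of Theorem \ref{thm-nonpoly}]
Let $E$ have basis $y_0,y_1,y_2$, and let $L$ be the ideal of relations among
\[y_0,\quad y_1,\quad y_2,\quad y_1-y_0,\quad y_2-y_0.\]
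For $u=(p,q)\in\Z^2$, the monomial valuation with weights $(0,p,q)$ has the row
\[w(u)=(0,\,p,\,q,\,\min(0,p),\,\min(0,q)).\]
The row $(0,0,0,1,1)$ gives the order of vanishing at $(1:1:1)$. Let $\Sigma$ be a smooth complete fan in the plane with eight rays. Assign the rows $w(u_1)$, $w(u_2)$, $w(u_3)$ and $(0,0,0,1,1)$ to every second ray, and the zero row to the others. The zero row lies in every apartment, so this is the diagram $D(\mathbf u)$ of a toric vector bundle \cite[Section 4]{KM}.

Suppose that $(1,0),(0,1),(-1,-1),u_1,u_2,u_3$ are distinct primitive vectors. Let $Z(\mathbf u)$ be the blow-up at the identity of the complete toric surface with these rays. Its class group has a basis $H,H_1,H_2,H_3,H_4$, given by the last four rays and the exceptional curve. Division by $y_0^k$ identifies the forms of degree $k$ whose four valuations are at least $r_1,\dots,r_4$ with $H^0(Z(\mathbf u),kH-\sum r_iH_i)$. Each zero row adds a polynomial variable. Thus $\cR(D(\mathbf u))$ is a polynomial ring over the Cox ring of $Z(\mathbf u)$.

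Choose coordinates in which the three ray generators $(p_i,q_i)$ of $\mathbb P(25,29,72)$ have $q_i\ne0$. Let $\epsilon_i$ be the sign of $q_i$. For a large integer $h$, put
\[u_i=(p_i+hq_i,\,q_i),\qquad u_i'=\epsilon_i(h+i,\,1).\]
The $u_i$ are again the ray generators of $\mathbb P(25,29,72)$. So $Z(\mathbf u)$ maps birationally onto the surface in (A), and $\cR(D(\mathbf u))$ is not finitely generated.

Let $X$ be the smooth toric surface with rays $(\pm1,0)$ and $(j,\pm1)$ for $|j|\le h+3$. Let $\beta:Z\to X$ be its blow-up at the identity, with exceptional curve $C$. Then $Z$ maps birationally onto $Z(\mathbf u')$. If $\xi$ is the character $(0,1)$, then $\xi-2+\xi^{-1}$ is a section of $-K_X$ with a double zero at the identity. Hence
\[-2K_Z=\beta^*(-K_X)+(\beta^*(-K_X)-2C)\]
is the sum of a big class and an effective class. By (B), $\cR(D(\mathbf u'))$ is finitely generated.

Suppose that a fan as in the statement existed. Then finite generation would depend only on the signs of finitely many linear forms in $D$. Let $K=\{(p,q)\mid p>q>0\}$. The map $\mathbf u\mapsto D(\mathbf u)$ is linear on $\prod\epsilon_iK$, which contains $\mathbf u$ and $\mathbf u'$ for large $h$. On this set each form can be written as $\ell_1(u_1)+\ell_2(u_2)+\ell_3(u_3)$.

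Fix $h$ so large that $\ell_i(u_i)$ and $\ell_i(u_i')$ have the same sign for all these $\ell_i$. For a large integer $c$, each form then has the same sign at
\[(u_1,cu_2,c^2u_3)\qquad\text{and}\qquad(u_1',cu_2',c^2u_3'),\]
namely the sign of its last nonzero term, or zero if there is none. Rescaling rows does not change the set of subspaces $F_r(D)$. So it does not affect the existence of a finite strong Khovanskii basis. One of these two diagrams therefore has a finitely generated ring and the other does not, a contradiction.
\end{proof}

\section{Examples from tropical compactifications and curves}

\begin{example}[Tropical compactifications]
Let $X\subset T_N$ be a closed subscheme with coordinate ring $A$. Take as generators the characters $\chi^{\pm m}$, for $m$ in a basis of $M$, with weights $\pm m$. Up to sign conventions, the algebras $R_\Lambda$ define the multiplication map $T_N\times\overline X\to Y(\Sigma)$ of Tevelev \cite{Te}, where $\overline X$ is the closure of $X$.

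By Theorem \ref{thm-flat}, this map is flat if and only if the initial degeneration $\In_\rho(X)$ is constant on the relative interior of each cone. The forward direction is known \cite[Section 3]{HK}. The loci of constant initial degeneration were studied by Cartwright \cite{Ca}.
\end{example}

\begin{example}[A finite Khovanskii basis is not enough]\label{ex-arc}
On $\mathbb C[x,y]$ take the classical valuation $\vv(f)=\ord_xf(x,e^x)$. Its associated graded algebra is $\mathbb C[x]$, so $\{x,y\}$ is a Khovanskii basis. An adapted basis exists, since an adapted basis of a finite dimensional subspace extends to one of any larger finite dimensional subspace. The flat family over $\mathbb A^1$ has general fiber $\mathbb A^2$ and special fiber $\mathbb A^1$. So it is not of finite type.
\end{example}

\begin{example}[Standard monomials are not enough]\label{ex-elliptic}
Let $\Spec A$ be a complex elliptic curve with its origin $o$ removed, and let $p$ be a point of infinite order. The deformation to the normal cone of $p$ is a toric flat family of finite type over $\mathbb A^1$, with smooth integral fibers and $\vv=\ord_p$. We claim that for no generators $b_i$ and no term order are the standard monomials adapted to $\vv$.

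Since $\dim A=1$, all but finitely many standard monomials form a disjoint union of finitely many progressions $\{\mu_jb_{i(j)}^k\mid k\ge0\}$. Represent the term order on $I$ by positive weights $a_i$, with leading terms of largest weight. Then the standard monomials of weight at most $e$ span the image $A_{\le e}$ of the polynomials of weight at most $e$.

Let $\delta$ denote the order of the pole at $o$. Let $c=\max\delta(b_i)/a_i$, attained at a generator $b$. As $A$ is free of rank $\delta(b)$ over $\mathbb C[b]$, we have $\dim A_{\le e}\ge ce-O(1)$. Hence $\sum_j1/a_{i(j)}\ge c$, and so $\sum_j1/\delta(b_{i(j)})\ge1$.

If the standard monomials were adapted, each nonnegative integer would be the order at $p$ of exactly one of them. This would give $\sum_j1/\ord_p(b_{i(j)})=1$. Since $\ord_p\le\delta$, we would get $\ord_p(b_{i(j)})=\delta(b_{i(j)})>0$. Then a positive multiple of $p-o$ would be principal, a contradiction.
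\end{example}

\section{Proofs for Section \ref{sec-flat}}\label{sec-proofs}

Subduction only produces a remainder on which $\vv_\rho$ is large. We must show that such a remainder lies in $\mm R$. The following lemma, which does not assume concavity, supplies the uniform bound that we need.

\begin{lemma}\label{lem-conductor}
For any $\sigma$ and $\Lambda$ there is $c\in M$, with $c\ge_\sigma0$, such that for all $f\in A$ and $m\in M$,
\[\vv(f)\ge m\text{ on }\sigma\ \Longrightarrow\ f\in F_{m-c}.\]
\end{lemma}

\begin{proof}
Subdivide $\sigma$ into a fan $\Sigma'$ whose cones are mapped by $\Lambda$ into cones of the fan $\mathcal G$ of Lemma \ref{lem-common}. For $\tau\in\Sigma'$, put $R_\tau=S_\tau[b_it^{\lambda_i}]\subset A[M]$. The surjections $S_\tau[\bx]\to R_\tau$ are compatible with localization. So the $R_\tau$ define a coherent sheaf on $Y(\Sigma')\times\mathbb A^d$.

This variety is proper over $Y(\sigma)\times\mathbb A^d$. Hence the module of global sections $R'=\bigcap_\tau R_\tau$ is finite over $R$. Since $A[M]$ is obtained from $R$ by inverting the monomials of $S$, we have $t^{-c}R'\subset R$ for some $c\ge_\sigma0$.

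Now let $\vv(f)\ge m$ on $\sigma$. Lemma \ref{lem-common}, applied to the ray generators of $\tau$, shows that $ft^m\in R_\tau$ for every $\tau$. So $ft^{m-c}\in R$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop-hard}}

Fix $\rho\in\sigma^\circ\cap N$. By Proposition \ref{prop-bc} the initial ideal is constant on $\sigma^\circ$. Let $\BB$ be as in \eqref{eq-min}.

\emph{Step 1: there is $e_0$ such that, for all $m$, every $f\in F_m$ with $\vv_\rho(f)\ge\pair{\rho,m}+e_0$ lies in $F_{>m}$.}

Consider the cone $\sigma\times\Q_{\ge0}$ and the weights $(\lambda_i,\pair{\rho,\lambda_i})\in M\oplus\Z$. Their quasivaluation at $(\eta,s)$ is $\vv_{\eta+s\rho}$. Let $(c,c_0)$ be the element given by Lemma \ref{lem-conductor} for these data. If $f\in F_m$ and $\vv_\rho(f)\ge\pair{\rho,m}+e$, then concavity gives
\[\vv_{\eta+s\rho}(f)\ge\pair{\eta,m}+s(\pair{\rho,m}+e)\qquad(\eta\in\sigma,\ s\ge0).\]
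By the lemma, $f$ is a combination of monomials $b^\alpha$ with
\[\deg\bx^\alpha\ge_\sigma m-c\qquad\text{and}\qquad\pair{\rho,\deg\bx^\alpha}\ge\pair{\rho,m}+e-c_0.\]
Therefore $t^{-c}\cdot ft^m\in\fa_{e-c_0}R$.

By the Artin--Rees lemma there is $k$ with $\mm^kR\cap t^{-c}R\subset t^{-c}\mm R$. Choose $e_0$ with $\fa_{e_0-c_0}\subset\mm^k$. Since $t^{-c}$ is a nonzerodivisor, taking $e=e_0$ gives $ft^m\in\mm R$, as claimed.

\emph{Step 2: $F_m/F_{>m}$ is spanned by the $b\in\BB$ whose degree in $M_\sigma$ is $m$.}

Let $f\in F_m$ with $\vv_\rho(f)=r<\infty$. Let $g$ be as in Lemma \ref{lem-step}, and let $b$ occur in $g$. For $\eta\in\sigma$ and small $\epsilon>0$, concavity and \eqref{eq-min} give
\[r+\epsilon\pair{\eta,m}\le\vv_{\rho+\epsilon\eta}(f)=\vv_{\rho+\epsilon\eta}(g)\le r+\epsilon\pair{\eta,\deg b}.\]
So $\deg b\ge_\sigma m$. Hence $f-g$ lies in $F_m$, and $\vv_\rho(f-g)\ge r+1$. After at most $e_0$ such steps, the remainder lies in $F_{>m}$ by Step 1. This proves the claim.

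Thus $\BB$ spans $\overline R$. It maps to a basis of $\gr_\rho(A)$, so $\overline R\to\gr_\rho(A)$ is an isomorphism.

\emph{Step 3: flatness.}

By Step 2, the elements $bt^{\deg b}$, for $b\in\BB$, generate the $S$-module $R/\mm R$. As $\mm$ is nilpotent modulo $\fa_e$, they also generate $R/\fa_eR$. Suppose that a homogeneous combination
\[\sum c_b\,t^{m-\deg b}\cdot bt^{\deg b}\]
lies in $\fa_eR$. Then $\vv_\rho(\sum c_bb)\ge\pair{\rho,m}+e$. By \eqref{eq-min}, every coefficient $c_bt^{m-\deg b}$ lies in $\fa_e$.

So $R/\fa_eR$ is free over $S/\fa_e$ for all $e$. It follows that $R/\mm^eR$ is free over $S/\mm^e$ for all $e$. For a map of Noetherian rings $S\to R$, the local criterion of flatness \cite[Theorem 22.3]{Ma} says that flatness modulo all powers of $\mm$ implies flatness at every prime containing $\mm R$. \qed

\end{document}
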